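\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\fin}{\hspace*{\fill}$\square$\vspace*{2mm}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\begin{document}
\title[Open books on adapted spheres]{Real map germs and open books on adapted spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi:(\bR^m,0)\to(\bR^p,0)$, $m>p\ge2$, be an analytic map germ. If $\psi$ has an isolated critical point, we show that $\psi/\|\psi\|$ always defines an open book on the small spheres $\|\psi\|^2+\|x\|^{2N}=\e$, for an explicit exponent $N$ which cannot be lowered in general. With no assumption on the singular locus, we characterise the germs which define an open book on a given family of spheres, and those which do so on some family. We also construct isolated singularities for which round spheres fail in all coordinates, even bi-Lipschitz ones, in the source and in the target.
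\end{abstract}
\maketitle

\section{Introduction and results}\label{intro}

Let $S$ be a closed manifold and let $p\ge2$. A (higher) \emph{open book} on $S$ is made of a closed submanifold $K$ of codimension $p$, possibly empty, and of a smooth fibre bundle $S\m K\to S^{p-1}$ which takes the form $(w,k)\mapsto w/\|w\|$ on some tubular neighbourhood $B^p\times K$ of $K$. The submanifold $K$ is its \emph{binding}.

Let $\psi:(\bR^m,0)\to(\bR^p,0)$, $m>p\ge2$, be a non-zero analytic map germ, with zero set $V$. The natural candidate for the projection of an open book is the \emph{Milnor map}
\[ \theta:=\psi/\|\psi\|, \]
defined outside $V$. We say that $\theta$ \emph{defines an open book} on a hypersurface $S$ if its restriction to $S\m V$ is an open book with binding $S\cap V$. We denote by $B_\e$ and $S_\e$ the round ball and sphere of radius $\e$ in $\bR^m$. Two results about germs with an isolated critical point form the background of this paper.

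\smallskip\noindent
\textbf{Fact 1.} Milnor \cite[\S11]{Mi} proved that, for $0<\eta\ll\e\ll1$, there is a \emph{tube fibration}
\begin{equation}\label{eq:tube}
\theta:\bar B_\e\cap\{\|\psi\|=\eta\}\to S^{p-1}.
\end{equation}
Pushing the tube outwards he obtained an open book on $S_\e$, and he showed by an example that its projection cannot always be taken to be $\theta$.

\noindent
\textbf{Fact 2.} Ara\'ujo dos Santos and Tib\u ar \cite[Theorem 1.1]{AT1} proved that $\theta$ defines an open book on all small spheres $S_\e$ exactly when it is a submersion on $S_\e\m V$ for all small $\e$. We refer to this as the \emph{submersion criterion}.

\smallskip
Fact 2 was later extended to germs with $\Sing\psi\cap V\subset\{0\}$ in \cite{AT2}. It was extended to non-isolated singularities, under a transversality condition along $V$, in \cite{CSS}, where the criterion is called $d$-regularity, and in \cite{ACT}. The comparison with \eqref{eq:tube} is studied in \cite{CSS,ART,CM1}. In all these works the criterion remains a hypothesis.

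Two recent papers are closest to ours. Fran\c ca, Ribeiro and de Melo \cite{FRM} carry the criterion over to the levels of other analytic functions than the squared distance. They give a non-isolated singularity which fibres on certain ellipsoids but not on round spheres. The main theorem of Cisneros-Molina and Menegon \cite{CM2} asserts that the Milnor map becomes a fibration after a homeomorphism of the target. Transversality is required there only outside a fixed Milnor tube, and the modified germ need not be analytic. We are led to the following questions.

\smallskip\noindent
(A). \emph{Can one dispense with the submersion criterion by choosing the spheres, without changing $\psi$? For exactly which germs does $\theta$ define an open book?}

\noindent
(B). \emph{What remains true on round spheres? In particular, does every isolated singularity satisfy the criterion in suitable coordinates?}

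\smallskip
Let $\nu(x)$ be the minimum of $\|\sum_iu_i\nabla\psi_i(x)\|$ over the unit vectors $u\in\bR^p$. If $\psi$ has an isolated critical point, the \L ojasiewicz inequality gives $c>0$ and $N\ge1$ such that
\begin{equation}\label{eq:KK}
\nu(x)\ge c\,\|x\|^{N-1}\quad\text{near }0.
\end{equation}
This is the Kuiper--Kuo condition from the theory of sufficiency of jets, cf.\ \cite{Ku}. An open book on $S$ which agrees with $\theta$ near its binding $S\cap V$ is called \emph{equivalent to the tube fibration} if its restriction to $S\cap\{\|\psi\|\ge\eta\}$ is, for small $\eta>0$, a bundle isomorphic to \eqref{eq:tube}.

\begin{theorem}\label{t:main}
Let $\psi:(\bR^m,0)\to(\bR^p,0)$, $m>p\ge2$, be any analytic map germ with an isolated critical point, and let $N\ge1$ be a rational number satisfying \eqref{eq:KK}. Then, for all small $\e>0$, the hypersurface
\[ \|\psi(x)\|^2+\|x\|^{2N}=\e \]
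is diffeomorphic to $S^{m-1}$, and $\psi/\|\psi\|$ defines on it an open book equivalent to the tube fibration.
\end{theorem}

The picture behind this is Milnor's: such a hypersurface is a rounded version of the boundary of a solid Milnor tube. The theorem shows that one explicit function does the rounding at all scales, and we shall see that the exponent is optimal. The function may also be replaced by a polynomial (Remark \ref{r:poly}).

\begin{example}
The germ $\psi=(y(x^2+y^2+z^2)+x^2,\,x)$ fails the submersion criterion \cite[Example 1.2]{AT1}. One of its Jacobian minors is $-(x^2+3y^2+z^2)$, so \eqref{eq:KK} holds with $N=3$. Hence $\theta$ defines an open book on the small levels of $\|\psi\|^2+(x^2+y^2+z^2)^3$.
\end{example}

We next drop every assumption on the singular locus. A \emph{control function} is a continuous subanalytic germ $\rho:(\bR^m,0)\to(\bR,0)$ which is positive and analytic outside $0$. Its small levels are called \emph{$\rho$-spheres}. Write $\psi=h\psi_0$, where $h$ is a greatest common divisor of the components of $\psi$ in $\bR\{x\}$, and consider the condition:
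\begin{equation}\tag{R}\label{eq:R}
\psi_0\text{ vanishes and has rank }p\text{ at every point of }V\m\{0\}\text{ near }0.
\end{equation}

\begin{theorem}\label{t:exact}
Let $\psi:(\bR^m,0)\to(\bR^p,0)$, $m>p\ge2$, be an arbitrary non-zero analytic map germ.
\begin{enumerate}
\item Let $\rho$ be a control function, for instance $\|x\|$. The map $\theta$ defines an open book on all small $\rho$-spheres if and only if it is a submersion on them, outside $V$, and \eqref{eq:R} holds.
\item There exists a control function $\rho$ with this property if and only if $\psi_0^{-1}(0)=V$ and, for some control function $\lambda$, the map $\lambda\psi_0$ is a submersion outside $0$.
\end{enumerate}
\end{theorem}

At a zero of $h$ the rank of $\psi$ is at most $1$. Hence $\Sing\psi\cap V\subset\{0\}$ implies \eqref{eq:R}, so part (a) contains Fact 2 and gives its exact range of validity. Part (b) is a converse to Theorem \ref{t:main}: up to scalar factors, which $\theta$ does not see, an isolated critical point is necessary as well as sufficient. This answers (A). The next two theorems answer (B).

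\begin{theorem}\label{t:round}
Let $\psi$ be as in Theorem \ref{t:main}.
\begin{enumerate}
\item There is a semialgebraic homeomorphism germ $H$ of $(\bR^m,0)$, which is an analytic diffeomorphism outside $0$, such that the Milnor map of $\psi\circ H$ defines an open book on all small round spheres.
\item There are $\delta>0$ and a closed, nowhere dense subanalytic set $\Lambda\subset S^{p-1}$ with the following property. Every small $S_\e$ carries an open book $\theta_\e$ with binding $S_\e\cap V$, equivalent to the tube fibration, such that $\|\theta_\e-\theta\|\le\e^\delta$. Moreover $\theta_\e=\theta$ near the binding and wherever $\dist(\theta,\Lambda)>\e^\delta$.
\end{enumerate}
\end{theorem}

Call a homeomorphism germ \emph{$\alpha$-bi-H\"older} if it and its inverse are H\"older of exponent $\alpha$. Being semialgebraic, $H$ is $\alpha$-bi-H\"older for some $\alpha>0$. One would like to have a diffeomorphism instead. This is impossible: neither $\alpha$ nor $\delta$ can be chosen independently of the germ.

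\begin{theorem}\label{t:sharp}
Let $m>p\ge2$ and $0<\alpha<1$. There are polynomial maps $\psi,\varphi:(\bR^m,0)\to(\bR^p,0)$, with an isolated critical point, such that:
\begin{enumerate}
\item $\psi$ satisfies \eqref{eq:KK} for some rational $N$, but if $0<N'\le N-\alpha$ then $\theta$ is not a fibration on any small level of $\|\psi\|^2+\|x\|^{2N'}$.
\item For every $C^1$-diffeomorphism germ $H$ and all small $\e$, no locally trivial fibration $S_\e\m H^{-1}(V)\to S^{p-1}$ lies within distance $\e^\alpha$ of $\theta\circ H$. In particular, no germ smoothly contact equivalent to $\psi$ satisfies the submersion criterion.
\item There are no $\alpha$-bi-H\"older homeomorphism germs $G$ of $(\bR^p,0)$ and $H$ of $(\bR^m,0)$ such that the Milnor map of $G\circ\varphi\circ H$ is a locally trivial fibration, even a topological one, on all small round spheres.
\end{enumerate}
\end{theorem}

Theorem \ref{t:sharp} is proved in Sections \ref{weighted} and \ref{cusp}. In the last section we extend Theorems \ref{t:main} and \ref{t:round}(b) to germs with an isolated critical value. The binding may then be singular, and our conditions are only sufficient. We do not know whether the homeomorphism in Theorem \ref{t:round}(a) can be made analytic at the origin, where it would in general be degenerate.

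\section{Preparations}\label{prep}

We call a non-zero germ $\psi:(\bR^m,0)\to(\bR^p,0)$ \emph{admissible} if it is continuous, subanalytic, and analytic outside $0$. The notations $V,\theta,\nu$ extend to such germs, and we put $r(x):=\|x\|$. For a control function $\rho$, the \emph{Milnor set} $M(\psi,\rho)$ consists of the points $x\ne0$ at which $(\psi,\rho)$ is not a submersion. The material of this section is standard.

\subsection{Arcs and control functions.}
We work in a small closed ball $\bar B$, and ``subanalytic'' means globally subanalytic. We use the following properties of this class, see \cite{DM}. It is stable under first order definitions. It admits curve selection and definable choice. A subanalytic function on a manifold is continuous on a dense open set. A subanalytic function of $t>0$ has a convergent Puiseux expansion at $0$.

An \emph{arc} is an analytic and subanalytic map $\gamma:(0,t_0)\to\bar B\m\{0\}$ which tends to $0$ with $t$.

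\begin{lemma}\label{l:tools}
Let $\psi$ be admissible and let $\rho$ be a control function.
\begin{enumerate}
\item Along any arc $\gamma$ one has $(\rho\circ\gamma)'>0$ for small $t$. If $\gamma$ avoids $V$, then also $\|\psi\circ\gamma\|'>0$ for small $t$, and $\|(\theta\circ\gamma)'\|=O(t^{\delta-1})$ for some $\delta>0$.
\item If $f$ is a continuous subanalytic function on a closed subanalytic subset of $\bar B\m\{0\}$, then $|f|\le\rho^{-c}$ near $0$, for some integer $c\ge1$.
\item The small $\rho$-spheres are regular levels, diffeomorphic to $S^{m-1}$.
\item If $\psi$ has rank $p$ on $V\m\{0\}$, then $M(\psi,\rho)\cap V=\emptyset$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), differentiate the Puiseux expansions; the functions $\rho\circ\gamma$ and $\|\psi\circ\gamma\|$ are positive and tend to $0$, while $\theta\circ\gamma$ is bounded. For (b), expand the maximum of $|f|$ on $\{\rho=t\}$.

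For (c) we argue as in \cite{Du}. By (a) and curve selection, no convex combination of $d\rho$ and $dr$ vanishes near $0$. Hence there is a vector field on the punctured ball along which both $\rho$ and $r$ have positive derivative. Each trajectory crosses each small level of either function once and transversally, which identifies these levels.

If (d) failed, there would be an arc of critical points of $\rho_{|V\m\{0\}}$. Then $\rho$ would be constant along it, contrary to (a).
\end{proof}

\subsection{The tube fibration.}\label{ss:tube}
The following conditions are those of Massey \cite{Ma}, written for a control function $\sigma$ as in \cite{FRM}.

\begin{definition}
The pair $(\psi,\sigma)$ satisfies \emph{Milnor's conditions} if, in a small ball $\bar B$, the map $\psi$ is a submersion outside $V$ and $M(\psi,\sigma)\m V$ is closed in $\bar B\m\{0\}$.
\end{definition}

In this case, for small $0<\e_1<\e_2$, compactness gives $\eta_0>0$ such that
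\begin{equation}\label{eq:shell}
(\psi,\sigma)\text{ is a submersion on }\{\e_1\le\sigma\le\e_2,\ 0<\|\psi\|\le\eta_0\}.
\end{equation}
By Ehresmann's theorem, $\theta:\{\sigma\le\e,\ \|\psi\|=\eta\}\to S^{p-1}$ is a fibre bundle for $\e\in[\e_1,\e_2]$ and $0<\eta\le\eta_0$. Its isomorphism class does not depend on $\eta$, and increasing $\e$ only adds a fibrewise collar. We call it the tube fibration of $(\psi,\sigma)$.

If $\psi$ has an isolated critical point, Milnor's conditions hold for every $\sigma$, by Lemma \ref{l:tools}(d). The tube fibration is then independent of $\sigma$. Indeed, as in the proof of Lemma \ref{l:tools}(c), two control functions increase along a common vector field on $V\m\{0\}$. Near any compact part of $V\m\{0\}$ this field extends to one which is tangent to the fibres of $\psi$. So two nested tubes again differ by a fibrewise collar.

\subsection{The submersion criterion.}
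We use the criterion of \cite{AT1,AT2,ACT} in the following form.

\begin{lemma}\label{l:crit}
Let $S$ be a closed manifold, let $f:S\to\bR^p$ be smooth and not identically zero, and put $K=f^{-1}(0)$. Suppose that $f/\|f\|$ is a submersion on $S\m K$, and that $f$ is a submersion on $\{0<\|f\|<\eta\}$ for some $\eta>0$. Then both maps
\[ f/\|f\|:S\m K\to S^{p-1},\qquad f:\{0<\|f\|<\eta\}\to B^p_\eta\m\{0\} \]
are locally trivial fibrations, the second one possibly empty. If $f$ is also a submersion along $K$, then $f/\|f\|$ is an open book with binding $K$.
\end{lemma}

\begin{proof}
Any vector field on $S^{p-1}$ lifts to a field on $S\m K$ which is tangent to the levels of $\|f\|$ in $\{\|f\|\le\eta/2\}$. Each trajectory of the lift stays in a compact set, so the lift is complete. The flows of such lifts trivialise $f/\|f\|$ locally. The other assertions follow from Ehresmann's theorem, applied over $B^p_\eta\m\{0\}$ and over $B^p_\eta$.
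\end{proof}

When the two displayed maps are fibrations we speak, after \cite{ACT}, of an \emph{open book with singular binding}. We put no condition on the dimension of $K$.

\section{Proof of Theorem \ref{t:main}}

We prove a more flexible statement, which will be used several times.

\begin{proposition}\label{p:key}
Let $\psi$ be admissible and let $\sigma$ be a control function. Suppose that $(\psi,\sigma)$ satisfies Milnor's conditions and that, for some constant $C$,
\begin{equation}\label{eq:key}
\|\nabla\sigma\|\le C\nu\quad\text{on }M(\psi,\sigma)\m V,\text{ near }0.
\end{equation}
Put $\rho:=\|\psi\|^2+\sigma^2$. Then $\theta$ defines on every small $\rho$-sphere an open book with singular binding, equivalent to the tube fibration of $(\psi,\sigma)$. If $\psi$ is a submersion outside $0$, this is an open book.
\end{proposition}

\begin{proof}
Note that $M:=M(\psi,\sigma)$ equals $M(\psi,\rho)$.

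\smallskip\noindent
\textit{Step 1.} We claim that at every $x\notin V$ near $0$ there is a vector $v$ such that
\begin{equation}\label{eq:v}
d\psi(v)=\theta(x),\qquad d\rho(v)>0.
\end{equation}
If $x\notin M$, we solve $d\psi(v)=\theta(x)$, $d\sigma(v)=0$, and obtain $d\rho(v)=2\|\psi\|>0$.

If $x\in M\m V$, then $d\sigma=\langle\mu,d\psi\rangle$ for a unique $\mu(x)\in\bR^p$, and $\|\mu\|\le C$ by \eqref{eq:key}. Every solution of $d\psi(v)=\theta(x)$ satisfies
\[ \tfrac12\,d\rho(v)=A(x):=\|\psi\|+\sigma\langle\mu,\theta\rangle . \]
Suppose that the subanalytic set $\{x\in M\m V\mid A(x)\le0\}$ accumulates at $0$, and choose an arc in it. Along this arc $\psi'=\|\psi\|'\theta+\|\psi\|\theta'$. Since $\|\psi\|'>0$ and $2\sigma\|\psi\|\le\rho$, we get
\[
\tfrac12\rho'=\|\psi\|\,\|\psi\|'+\sigma\langle\mu,\psi'\rangle
=A\,\|\psi\|'+\sigma\|\psi\|\langle\mu,\theta'\rangle\le\tfrac12\,C\rho\,\|\theta'\|.
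\]
Thus $(\log\rho)'\le C\|\theta'\|$, and the right hand side is integrable at $t=0$ by Lemma \ref{l:tools}(a). This is impossible, because $\log\rho\to-\infty$ as $t\to0$. The claim follows.

\smallskip\noindent
\textit{Step 2.} The map $\theta$ is a submersion outside $V$, and by \eqref{eq:v} the kernel of $d\theta$ is not contained in that of $d\rho$. So $\theta$ is a submersion on the small $\rho$-spheres. By Milnor's conditions, Lemma \ref{l:crit} applies to the restriction of $\psi$ to such a sphere. If $\psi$ is a submersion outside $0$, its last assertion applies too, by Lemma \ref{l:tools}(d).

\smallskip\noindent
\textit{Step 3.} As $\psi$ is a submersion outside $V$, a solution of \eqref{eq:v} extends to a local vector field of solutions. The conditions are convex, so a partition of unity gives a smooth field satisfying \eqref{eq:v} outside $V$. Its flow preserves $\theta$, increases $\|\psi\|$ at unit speed, and crosses the $\rho$-spheres transversally. It therefore induces a diffeomorphism, commuting with $\theta$,
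\[ \{\rho\le\e,\ \|\psi\|=\eta\}\longrightarrow\{\rho=\e,\ \|\psi\|\ge\eta\}. \]
The left hand side is $\{\sigma\le\sqrt{\e-\eta^2},\ \|\psi\|=\eta\}$. Taking $\e_1=\sqrt\e/2$ and $\e_2=\sqrt\e$ in \eqref{eq:shell}, we see that for small $\eta$ this is the tube fibration of $(\psi,\sigma)$.
\end{proof}

Let now $\psi$ be as in Theorem \ref{t:main}, and take $\sigma=r^N$. Milnor's conditions hold by \S\ref{ss:tube}, and \eqref{eq:KK} gives \eqref{eq:key}. Proposition \ref{p:key} and Lemma \ref{l:tools}(c) prove the theorem. \fin

\begin{remark}\label{r:poly}
Let $N$ be an integer satisfying \eqref{eq:KK}, and let $\rho$ be the Taylor polynomial of degree $2N$ of $\|\psi\|^2+r^{2N}$. Then $\rho-\|\psi\|^2=r^{2N}+O(r^{2N+1})$ is analytic. Its square root $\sigma$ is a control function with $\|\nabla\sigma\|=O(r^{N-1})$. By Proposition \ref{p:key}, the conclusion of Theorem \ref{t:main} holds for the small levels of the polynomial $\rho$.
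\end{remark}

\section{Proof of Theorem \ref{t:exact}}

\begin{lemma}\label{l:sign}
Suppose that \eqref{eq:R} holds. Then, for a suitable choice of the sign of $h$, one has $\theta=\psi_0/\|\psi_0\|$. If moreover $\theta$ is a submersion on the small $\rho$-spheres, then $\psi_0^{-1}(0)=V$.
\end{lemma}

\begin{proof}
By \eqref{eq:R}, the sets $V$ and $\psi_0^{-1}(0)$ agree in the punctured ball, where they form a closed submanifold of codimension $p\ge2$. Its complement is connected, so $h$ has constant sign outside $V$. It remains to see that $\psi_0(0)=0$. Otherwise $V=\{0\}$ and $\theta$ is nearly constant on a small $\rho$-sphere, whereas a submersion from a closed manifold to $S^{p-1}$ is onto.
\end{proof}

\subsection{Proof of part (a).}
The conditions are sufficient, by Lemma \ref{l:sign} and by Lemmas \ref{l:tools}(d) and \ref{l:crit} applied to $\psi_0$.

Conversely, suppose that $\theta$ defines an open book on all small $\rho$-spheres. It is then a submersion on them. Assume that \eqref{eq:R} fails. There is an arc in $V$ at each point of which $\psi_0$ is either non-zero or of rank less than $p$. Fix a point $x_0$ of this arc close to $0$. By Lemma \ref{l:tools}(a) there are analytic coordinates $(s,u)\in\bR\times\bR^{m-1}$ centred at $x_0$ in which $s=\rho-\rho(x_0)$ and the arc is $\{u=0\}$.

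The components of $\psi_0$ are coprime. So its complex zero set $Z$ is empty or of codimension at least $2$ in a neighbourhood of $0\in\bC^m$, which we may suppose to contain $x_0$. Near $x_0$, the set $Z$ is covered by finitely many irreducible analytic sets of codimension at least $2$ passing through $x_0$. On each of them $s$ either vanishes identically or has nowhere dense levels. Hence, for a small real $s_0\ne0$, the complex zero set of
\[ f(u):=\psi_0(s_0,u) \]
is empty or of codimension at least $2$ near $0\in\bC^{m-1}$. The ideal generated by the components of $f$ is thus the unit ideal or has height at least $2$. This persists after completion, so the Taylor series $\hat f_1,\dots,\hat f_p$ have no non-unit common factor in $\bR[[u]]$.

The point $(s_0,0)$ lies on the binding of a $\rho$-sphere, on which $u$ is a local coordinate system. The open book provides a smooth submersion $\phi:(\bR^{m-1},0)\to(\bR^p,0)$ such that $f$ and $\phi$ are proportional outside the binding. By continuity $f_i\phi_1=f_1\phi_i$ for all $i$. The Taylor series $\hat\phi_1$ and $\hat\phi_2$ are part of a formal coordinate system, so $\hat\phi_1$ is prime and does not divide $\hat\phi_2$. Therefore $\hat f_1=k\hat\phi_1$ for some $k\in\bR[[u]]$, and then $\hat f=k\hat\phi$. By the preceding paragraph $k$ is a unit. So $f(0)=0$ and $df(0)$ has rank $p$, contrary to the choice of the arc. \fin

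\subsection{Proof of part (b).}
Suppose that $\psi_0^{-1}(0)=V$ and that $\lambda\psi_0$ is a submersion outside $0$. On $V\m\{0\}$ we have $d(\lambda\psi_0)=\lambda\,d\psi_0$, so \eqref{eq:R} holds. By Lemma \ref{l:sign}, $\theta$ is the Milnor map of the admissible germ $\lambda\psi_0$. This germ satisfies \eqref{eq:KK} for some $N$, by Lemma \ref{l:tools}(b). Proposition \ref{p:key} shows that $\rho=\|\lambda\psi_0\|^2+r^{2N}$ has the required property.

Conversely, let $\theta$ define an open book on the small $\rho$-spheres. By part (a) and Lemma \ref{l:sign} we have $\psi_0^{-1}(0)=V$, and we may replace $\psi$ by $\psi_0$. We adapt Looijenga's device \cite{Lo} of multiplying by a high power of the radius.

By Lemma \ref{l:tools}(d), the set $M:=M(\psi,\rho)$, which is closed in the punctured ball, is disjoint from $V$. The map $(\theta,\rho)$ is a submersion outside $V$. Let $v(x)$ be the shortest vector with $d\theta(v)=0$ and $d\log\rho\,(v)=1$. It depends continuously and subanalytically on $x\notin V$. By Lemma \ref{l:tools}(b) there is an integer $c\ge1$ such that
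\[ \|\psi\|\ge\rho^{c},\qquad \big|\,d\log\|\psi\|\,(v)\,\big|\le\rho^{-c}\qquad\text{on }M,\text{ near }0. \]
Put $n=2c$ and
\[ \lambda:=\frac{\rho^{n+1}}{\sqrt{\|\psi\|^2+\rho^{2n}}},\qquad w:=\frac{\rho^{2n}}{\|\psi\|^2+\rho^{2n}} . \]
Since $0<\lambda\le\rho$ outside $0$, the function $\lambda$ is a control function. Outside $V$, the polar coordinates of $\lambda\psi$ are $\theta$ and $F:=\lambda\|\psi\|$, and
\[ d\log F=(n+1-nw)\,d\log\rho+w\,d\log\|\psi\|. \]
Outside $M\cup V$ the map $(\theta,\|\psi\|,\rho)$ is a submersion and $w\ne0$, so $(\theta,F)$ is a submersion. On $M$ we have $w\le\rho^{2c}$, whence $d\log F(v)\ge1-\rho^c>0$, and $(\theta,F)$ is again a submersion. On $V\m\{0\}$ the differential $d(\lambda\psi)=\lambda\,d\psi$ has rank $p$. \fin

\section{Round spheres}\label{round}

\subsection{Proof of Theorem \ref{t:round}(a).}
Let $\rho$ be the polynomial of Remark \ref{r:poly}. For small $\e_0$, the map $\rho:B\cap\{0<\rho<\e_0\}\to(0,\e_0)$ is a proper Nash submersion. By Coste and Shiota \cite{CS}, a proper Nash submersion onto an open interval is Nash trivial. The fibre is diffeomorphic to $S^{m-1}$, and diffeomorphic compact Nash submanifolds are Nash diffeomorphic \cite[\S8.9]{BCR}. So there is a Nash diffeomorphism
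\[ T:S^{m-1}\times(0,\e_0)\to B\cap\{0<\rho<\e_0\},\qquad\rho(T(u,t))=t. \]
Put $H(x):=T(x/\|x\|,\|x\|)$ and $H(0):=0$. This is a semialgebraic homeomorphism germ which carries $S_\e$ diffeomorphically onto the $\rho$-sphere $\{\rho=\e\}$. We conclude by Remark \ref{r:poly}. \fin

\subsection{A vector field with small angular drift.}
Part (b) comes from Milnor's inflation of the tube, carried out with a carefully chosen vector field. Call a vector $v$ at $x\notin V$ \emph{outward} if $dr(v)=1$ and $d\|\psi\|(v)>0$. We use the convention $\dist(\cdot,\emptyset)=\infty$.

\begin{lemma}\label{l:field}
Let $\psi$ be analytic, with $\Sing\psi\subset V$. There are $\delta>0$, a closed nowhere dense subanalytic set $\Lambda\subset S^{p-1}$, and a smooth outward vector field $\xi$ on the complement of $V$ near $0$, such that
\[ \|d\theta(\xi)\|<\delta r^{\delta-1},\qquad\text{and}\qquad d\theta(\xi)=0\ \text{ wherever }\dist(\theta,\Lambda)\ge r^\delta. \]
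\end{lemma}

\begin{proof}
By Lemma \ref{l:tools}(a), the velocity of an arc which avoids $V$ and is parametrised by $r$ is outward for small $t$. For $x\notin V$ put
\[ e(x):=\min\big(1,\ \inf\{r(x)\|d\theta(v)\|\mid v\text{ outward at }x\}\big), \]
and let $E(t)$ be the supremum of $e$ on $S_t\m V$. Definable choice gives an arc with $\gamma(t)\in S_t\m V$ and $e(\gamma(t))\ge E(t)/2$. Then $E(t)\le2t\|(\theta\circ\gamma)'(t)\|=O(t^{\delta_0})$ for some $\delta_0>0$. So, for any $0<\delta<\delta_0$, every $x\notin V$ close enough to $0$ has an outward vector $v$ with $\|d\theta(v)\|<\delta r^{\delta-1}$.

Let $Z$ be the subanalytic set of points $x\notin V$ at which $\ker d\theta$ contains no outward vector. Let $\Lambda$ be the set of limits of $\theta(x_i)$, for sequences $x_i\to0$ in $Z$. It is closed and subanalytic. For fixed $u\in S^{p-1}$, the set $Z\cap\theta^{-1}(u)$ contains no arc, since the velocity of such an arc would be an outward vector in $\ker d\theta$. Hence the subanalytic function
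\[ u\mapsto\min\big(1,\dist(0,Z\cap\theta^{-1}(u))\big) \]
is positive. It is therefore discontinuous at each point of $\Lambda$, which shows that $\Lambda$ is nowhere dense.

If $Z$ accumulates at $0$, the supremum of $\dist(\theta,\Lambda)$ on $Z\cap S_t$ is a subanalytic function of $t$ tending to $0$. After decreasing $\delta$ we thus have in all cases, near $0$,
\[ Z\subset U:=\{\dist(\theta,\Lambda)<r^\delta\}. \]
Around each point of the open set $U$, choose a neighbourhood contained in $U$ and an outward field on it satisfying the required inequality. Around each remaining point, choose an outward section of the vector bundle $\ker d\theta$. A partition of unity glues these fields into $\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{t:round}(b).}\label{ss:roundb}
Fix a small $\e$. Choose $\eta=\eta_0$ as in \eqref{eq:shell}, for $\sigma=r$, $\e_1=\e/2$ and $\e_2=\e$. Consider the plane broken line with vertices $(\e,0)$, $(\e,\eta)$, $(0,\eta)$. Round its corner inside $(\e/2,\e]\times(\eta/2,\eta]$ to obtain a smooth convex curve $C$, and set
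\[ \Sigma:=\{x\mid(r(x),\|\psi(x)\|)\in C\}. \]
This compact set agrees with $S_\e$ where $\|\psi\|\le\eta/2$, and with the tube $\{\|\psi\|=\eta\}$ where $r\le\e/2$. By \eqref{eq:shell} it is a smooth hypersurface and Lemma \ref{l:crit} applies to $\psi_{|\Sigma}$. So $\theta$ defines an open book on $\Sigma$. It is equivalent to the tube fibration: by \eqref{eq:shell} again, for small $\eta'$ the set $\Sigma\cap\{\|\psi\|\ge\eta'\}$ is the tube of radius $\e/2$ with a fibrewise collar attached.

Both $r$ and $\|\psi\|$ have positive derivative along the field $\xi$ of Lemma \ref{l:field}. Hence $\xi$ is transversal to $\Sigma\m V$, and a trajectory meets $\Sigma$ at most once. The forward trajectory of a point of $\Sigma\m V$ reaches $S_\e$. The backward trajectory of a point of $S_\e\m\Sigma$ reaches $\{\|\psi\|=\eta/2\}$, and so it crosses $\Sigma$. The trajectories thus define a diffeomorphism $\tau:S_\e\to\Sigma$, equal to the identity where $\|\psi\|\le\eta/2$.

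Put $\theta_\e:=\theta\circ\tau$. This is an open book on $S_\e$, equivalent to the tube fibration and equal to $\theta$ near the binding. Integrating along trajectories gives
\[ \|\theta_\e-\theta\|\le\int_0^\e\delta t^{\delta-1}dt=\e^\delta. \]
Finally, $d\theta(\xi)=0$ on $\{r\le\e,\ \dist(\theta,\Lambda)>\e^\delta\}$. So $\theta$ is constant on each backward trajectory starting in this set, and $\theta_\e=\theta$ at its initial point. \fin

\section{Weighted-homogeneous map germs}\label{weighted}

By \cite[Theorem 4.1]{AT1}, a weighted-homogeneous isolated singularity whose components have the same degree satisfies the submersion criterion. We obtain parts (a) and (b) of Theorem \ref{t:sharp} from a germ whose degrees differ by $2$.

Fix an odd integer $a>2/\alpha$, so that $a\ge3$, and put $b:=a+2$. For $(x,y)\in\bR\times\bR^{m-1}$ and $\kappa>0$ let
\[ g:=x^{2b}-2x^by_1^a+2\|y\|^{2a},\qquad\Psi(x,y):=\big(x(g+\kappa x^{2b}),\ g\,y\big)\in\bR^m. \]
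Note that $g\ge(x^b-y_1^a)^2+\|y\|^{2a}>0$ outside $0$. Let $\psi$ consist of the first $p$ components of $\Psi$. The polynomial map $\Psi$ is odd, and
\begin{equation}\label{eq:hom}
\Psi\circ W_t=t^{2ab}\,W_t\circ\Psi,\qquad\text{where }W_t(x,y):=(t^ax,t^by).
\end{equation}

\begin{lemma}\label{l:kappa}
There is $\kappa>0$ such that $\Psi$ is a local diffeomorphism outside $0$, while the function
\[ f(y):=\frac{\psi_2}{\psi_1}(1,y)=\frac{y_1\,g(1,y)}{g(1,y)+\kappa} \]
has a strict local minimum at some point $y^0\in\bR^{m-1}$.
\end{lemma}

\begin{proof}
Where $x=0$ and $y\ne0$, one has $\det d\Psi=(1+2a)g^m>0$. By oddness and \eqref{eq:hom}, it remains to work on the slice $x=1$. There we put
\[ \Gamma:=\frac{\langle y,\nabla_yg\rangle}{g}=\frac{a(4\|y\|^{2a}-2y_1^a)}{g},\qquad\Phi:=g+\kappa(1+\Gamma),\qquad n:=2ab+a. \]
We replace the first column of $d\Psi$ by the derivative along the Euler field, which is given by \eqref{eq:hom}. We then subtract $y_i$ times the first row from the row of $gy_i$. This yields
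\begin{align*}
a\det d\Psi&=\det\begin{pmatrix}n(g+\kappa)&(\nabla_yg)^T\\(n+2)g\,y&gI+y(\nabla_yg)^T\end{pmatrix}\\
&=\det\begin{pmatrix}n(g+\kappa)&(\nabla_yg)^T\\(2g-n\kappa)y&gI\end{pmatrix}
=g^{m-1}\,(n\Phi-2g\Gamma).
\end{align*}
We have $\Gamma<3a$, because $3g-(4\|y\|^{2a}-2y_1^a)\ge3-4y_1^a+2y_1^{2a}>0$. So, where $\Gamma\ge0$, we get $n\Phi-2g\Gamma\ge(n-6a)g>0$ for every $\kappa>0$.

The set $L:=\{\Gamma\le0\}$ is compact. At $y=(3^{-1/a},0,\dots,0)$ one has $\Gamma=-2a/5<-1$. Hence there is a largest $\kappa_0>0$ for which $\Phi\ge0$ on $L$. For $\kappa=\kappa_0$ the function $n\Phi-2g\Gamma$ is positive where $\Gamma<0$, and therefore on all of $L$. By compactness it remains positive for some $\kappa>\kappa_0$, which we now fix. Then $\Psi$ is a local diffeomorphism outside $0$, and $\Phi(y)<0$ for some $y$.

At this point $\Gamma<0$, so $y_1>0$. Replacing $y$ by $(y_1,0,\dots,0)$ increases neither $g$ nor the negative number $g\Gamma$, so $\Phi$ stays negative. Since
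\[ \langle y,\nabla f\rangle=f\,\Phi/(g+\kappa), \]
the restriction of $f$ to the positive $y_1$-axis has negative derivative somewhere. It is rational and tends to $+\infty$, so it has a strict local minimum at some point $y^0$ of this half-axis. For fixed $y_1>0$, the function $f$ increases strictly with $\|y\|$. Thus $y^0$ is a strict local minimum in $\bR^{m-1}$.
\end{proof}

With this $\kappa$, the map $\psi$ has an isolated critical point. Choose a closed ball $D$ centred at $y^0$, and $c>0$, such that $f\ge f(y^0)+c$ on $\partial D$. For $t>0$, the formula $q_t(s,y):=W_{st}(1,y)$ embeds the box $Q:=[\frac12,2]\times D$ in $\bR^m\m V$.

\begin{lemma}\label{l:pit}
Let $\rho$ be a continuous function such that $t^{-e}\rho(q_t(s,y))\to c_0s^e$ uniformly on $Q$ as $t\to0$, for some $e,c_0>0$. Put $\Sigma_t:=\{\rho=c_0t^e\}\m V$. There is $c_1>0$ such that, for small $t$, no continuous open map $\vartheta:\Sigma_t\to S^{p-1}$ satisfies $\|\vartheta-\theta\|\le c_1t^2$.
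\end{lemma}

\begin{proof}
On the compact set $Q_t:=q_t^{-1}(\Sigma_t)\subset Q$, the coordinate $s$ tends uniformly to $1$. By the intermediate value theorem, $Q_t$ contains a point with $y=y^0$. On $q_t(Q)$ we have
\[ \theta=(1,0,\dots,0)+O(t^2),\qquad\psi_2/\psi_1=s^2t^2f(y). \]
The function $\ell(u):=u_2/u_1$ is open and Lipschitz near $(1,0,\dots,0)\in S^{p-1}$. If $\|\vartheta-\theta\|\le c_1t^2$, with $c_1$ and $t$ small, it follows that
\[ |\,t^{-2}\,\ell\circ\vartheta\circ q_t-f\,|<c/2\quad\text{on }Q_t. \]
So the minimum of $\ell\circ\vartheta\circ q_t$ on $Q_t$ is attained in the interior of $Q$. Then $\ell\circ\vartheta$ has a local minimum on $\Sigma_t$, and $\vartheta$ is not open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(a)}]
Every point $z\ne0$ near $0$ is of the form $W_tz_0$, with $\|z_0\|=1$ and $0<t\le1$; then $\|z\|\le t^a$. By \eqref{eq:hom},
\[ d\Psi(z)^{-1}=t^{-2ab}\,W_t\,d\Psi(z_0)^{-1}\,W_t^{-1}, \]
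which has norm $O(t^{-2ab-2})$. Since $\nu(z)\ge\|d\Psi(z)^{-1}\|^{-1}$, condition \eqref{eq:KK} holds with $N=2b+1+2/a$.

Let $0<N'\le N-\alpha$, so that $N'<2b+1$. On $q_t(Q)$ we have $\|\psi\|=O(t^{a(2b+1)})$ and $r=(st)^a(1+o(1))$. Thus Lemma \ref{l:pit} applies to $\rho=\|\psi\|^2+r^{2N'}$, with $e=2aN'$. It shows that $\theta$ is not open on the small levels of $\rho$, whereas a locally trivial fibration is an open map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(b)}]
Since $q_t(s,y)=(st)^a\big((1,0)+O(t^2)\big)$, Lemma \ref{l:pit} applies to $\rho(z)=\|H^{-1}(z)\|$, with $e=a$. For $\e=c_0t^a$ we have $\Sigma_t=H(S_\e)\m V$ and $\e^\alpha=o(t^2)$. So no continuous open map $S_\e\m H^{-1}(V)\to S^{p-1}$ lies within distance $\e^\alpha$ of $\theta\circ H$.

A contact equivalent germ has the form $\tilde\psi=A\cdot(\psi\circ H)$, where $A(x)$ is a smooth invertible matrix. The Milnor map of $A(0)^{-1}\tilde\psi$ is within $O(\e)$ of $\theta\circ H$ on $S_\e$, so it is not open, and not a submersion. It differs from the Milnor map of $\tilde\psi$ by a diffeomorphism of $S^{p-1}$.
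\end{proof}

\section{H\"older changes of coordinates}\label{cusp}

Part (c) of Theorem \ref{t:sharp} rests on an obstruction which makes sense for continuous maps.

\begin{lemma}\label{l:star}
Let $f$ be a continuous open map from a neighbourhood of $0\in\bR^m$ to $\bR^p$, with $f(0)=0$. Suppose that $f/\|f\|$ is an open map on $S_\e\m f^{-1}(0)$ for all small $\e$. Then $f(\bar B_\e)$ is star-shaped with respect to $0$, for all small $\e$.
\end{lemma}

\begin{proof}
Fix a small $\e_0$ and a closed ball $\bar B^p_\eta\subset f(B_{\e_0})$. On this ball put
\[ \mu(w):=\min\{\|x\|\mid x\in\bar B_{\e_0},\ f(x)=w\}. \]
This function is lower semicontinuous by compactness, and upper semicontinuous because $f$ is open. It has no local minimum at an interior point $w\ne0$: if $x$ realises $\mu(w)$, then $\mu(f(tx))<\mu(w)$ for $t<1$ close to $1$.

Let $\e$ be so small that $f(\bar B_\e)\subset B^p_\eta$. Then $f(\bar B_\e)=\{\mu\le\e\}$. If this set is not star-shaped, there are $0<s_1<s_2<\eta$ and a unit vector $u$ with
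\[ \mu(s_2u)<\min\big(\mu(s_1u),\mu(\eta u)\big). \]
This inequality persists for all $u$ in a connected open set $U\subset S^{p-1}$. The function $\mu_*(u):=\min_{s_1\le s\le\eta}\mu(su)$ is continuous on $U$, and the minimum is attained at some $s\in(s_1,\eta)$. Choose $x$ with $f(x)=su$ and $\|x\|=\mu_*(u)$. On a small neighbourhood of $x$ in the sphere $S_{\|x\|}$ we have $s_1<\|f\|<\eta$, and $f/\|f\|$ maps it onto a neighbourhood of $u$. Hence $\mu_*\le\mu_*(u)$ near $u$.

The sets $\{\mu_*\le c\}$ are therefore open and closed in $U$, so $\mu_*$ is constant. But then $su$ is a local minimum of $\mu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(c)}]
Replacing $\alpha$ by $\alpha/2$ absorbs the H\"older constants near $0$. We may thus assume that each map $F$ among $G^{\pm1}$, $H^{\pm1}$ satisfies
\[ \|u-v\|^{\beta}\le\|F(u)-F(v)\|\le\|u-v\|^\alpha,\qquad\beta:=1/\alpha. \]
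Choose an odd integer $q\ge4\beta^2$ and an integer $k>q\beta^4$. On $\bR\times\bR^{m-1}$ define
\begin{align*}
T_1(x,y)&:=\big(x,\ (x^2+\|y\|^2)^k\,y\big),\\
T_2(x,y)&:=\big(x,\ y_1+x^2,\ y_2,\dots,y_{m-1}\big),\\
T_3(x,y)&:=\big(x^q+x\|y\|^{2k},\ y\big).
\end{align*}
Each $T_i$ is a polynomial homeomorphism fixing $0$, with positive Jacobian determinant outside $0$. Let $\varphi$ consist of the first $p$ components of $T_3\circ T_2\circ T_1$. It is an open map with an isolated critical point, and
\begin{equation}\label{eq:cusp}
\varphi(x,y)=(x^q,x^2,0,\dots,0)+O(r^{2k+1}).
\end{equation}
So $\varphi$ maps small balls into very thin neighbourhoods of the cusp $\Delta:=\{(x^q,x^2,0,\dots,0)\}$. We show that $G$ cannot make these images star-shaped.

Suppose that the Milnor map of $G\circ\varphi\circ H$ is a fibration on all small round spheres. For small $t>0$ put
\[ P_\pm:=\varphi(\pm t,0)=(\pm(t^q+t^{4k+1}),\,t^2,\,0,\dots,0),\qquad z_\pm:=G(P_\pm),\qquad w:=t^{2k\alpha^2}. \]
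The points $z_\pm$ belong to $G\varphi H(\bar B_{t^\alpha})$. By Lemma \ref{l:star} so do the segments $[0,z_\pm]$. Since $H(\bar B_{t^\alpha})\subset\bar B_{t^{\alpha^2}}$, formula \eqref{eq:cusp} shows that the paths $G^{-1}([0,z_\pm])$, which join $0$ to $P_\pm$, stay within distance $w$ of $\Delta$. Our choices of $q$ and $k$ give
\begin{equation}\label{eq:exp}
w^{2\beta/q}\ge w^{\alpha/2},\qquad w^{\alpha^2/2}=o(t^q),\qquad w^{2/q}=o(t^{2\beta^2}).
\end{equation}

In particular $w^{2/q}<t^2$, so the two paths contain points $b_\pm$ with second coordinate $w^{2/q}$. As these points are within $w$ of $\Delta$, all their other coordinates are $O(w)$. Hence
\[ \|G(b_+)-G(b_-)\|=O(w^\alpha),\qquad\|G(b_\pm)\|\ge w^{2\beta/q}\ge w^{\alpha/2}. \]
The unit vectors of the two segments therefore differ by $O(w^{\alpha/2})$.

Assume that $\|z_-\|\le\|z_+\|$; the other case is symmetric. Let $z'\in[0,z_+]$ have norm $\|z_-\|$. Then $\|z'-z_-\|=O(w^{\alpha/2})$, so $\|G^{-1}(z')-P_-\|=o(t^q)$ by \eqref{eq:exp}. The first coordinate of $G^{-1}$ is thus negative at $z'$ and positive at $z_+$. It vanishes at some $z''\in[z',z_+]$. Since $G^{-1}(z'')$ is within $w$ of $\Delta$, we get $\|G^{-1}(z'')\|=O(w^{2/q})$. On the other hand
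\[ \|G^{-1}(z'')\|\ge\|z''\|^\beta\ge\|z_-\|^\beta\ge\|P_-\|^{\beta^2}\ge t^{2\beta^2}. \]
This contradicts the last relation in \eqref{eq:exp}.
\end{proof}

\section{Isolated critical value}\label{critvalue}

For non-isolated singularities, the sphere fibrations of \cite{CSS,ACT,FRM} require the submersion criterion in addition to a transversality condition along $V$. On adapted spheres, the conditions which give the tube fibration are enough by themselves.

\begin{theorem}\label{t:value}
Let $\psi:(\bR^m,0)\to(\bR^p,0)$, $m>p\ge2$, be a non-zero analytic germ such that $(\psi,\sigma)$ satisfies Milnor's conditions for some control function $\sigma$. Then, for every large enough integer $N$, the map $\psi/\|\psi\|$ defines an open book with singular binding on all small levels of $\|\psi\|^2+\sigma^{2N}$, equivalent to the tube fibration of $(\psi,\sigma)$.

If $\sigma=\|x\|$, then Theorem \ref{t:round}{\rm(b)} also holds for $\psi$, with singular binding.
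\end{theorem}

\begin{proof}
The set $M(\psi,\sigma^N)\m V=M(\psi,\sigma)\m V$ is closed in the punctured ball, and $\nu>0$ on it. By Lemma \ref{l:tools}(b) we have $\|\nabla\sigma\|/\nu\le\sigma^{-c}$ on this set, near $0$. For $N\ge c+1$ this gives $\|\nabla(\sigma^N)\|\le N\nu$, so Proposition \ref{p:key} applies to $(\psi,\sigma^N)$.

For the second assertion, Lemma \ref{l:field} only assumes $\Sing\psi\subset V$. Besides this lemma, the construction in \S\ref{ss:roundb} uses only \eqref{eq:shell} and Lemma \ref{l:crit}, which now yields an open book with singular binding.
\end{proof}

\begin{example}
An isolated critical value alone is not enough, whatever the spheres. Let
\[ \psi(x,y,z):=(y^2+z^2)\,(x,y). \]
Here $V$ is the union of the $x$-axis and the $z$-axis. Outside $V$ the map $\theta=(x,y)/\sqrt{x^2+y^2}$ is a submersion, and the radial field preserves it while increasing $\|\psi\|$. So $\Sing\psi\subset V$, and the submersion criterion holds on round spheres. However, by Lemma \ref{l:tools}, the complement of $V$ in any small $\rho$-sphere is a $2$-sphere with four punctures, and this surface does not fibre over the circle. In agreement with Theorem \ref{t:exact}, condition \eqref{eq:R} fails, since $\psi_0=(x,y)$ does not vanish on the $x$-axis.
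\end{example}

\end{document}
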